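# The exact sign condition for Birch's theorem with two subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Craciun, Müller, Pantea and Yu gave a sufficient condition on two subspaces $S,\tilde S\subseteq\mathbb R^n$ of equal dimension for $(x_0+S)\cap(x^*\circ\exp\tilde S^\perp)$ to be a single point for all positive $x_0,x^*$. We give a necessary and sufficient condition that involves only sign vectors. We also remove the assumption on dimensions: for arbitrary subspaces, our condition holds exactly when all the intersections are transversal and have the homology of a point. The equal-dimension problem was regarded as settled by a criterion of Müller, Hofbauer and Regensburger, who concluded that sign vectors cannot decide it. We give a counterexample to that criterion and correct it.

## 1. Introduction

For $v\in\mathbb R^n$, let $\sigma(v)$ be its sign vector, and define the index sets
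$$v^+=\{i:v_i>0\},\qquad v^-=\{i:v_i<0\}.$$
We write $\sigma(v)\le\sigma(w)$ if $v^+\subseteq w^+$ and $v^-\subseteq w^-$. For a subspace $X$, the closure $\overline{\sigma(X)}$ consists of all sign vectors that are $\le\sigma(x)$ for some $x\in X$. The product $\circ$, quotients, $\exp$ and $\log$ act coordinatewise.

For subspaces $S,\tilde S\subseteq\mathbb R^n$ and $x_0,x^*\in\mathbb R^n_{>0}$, put
$$Z(x_0,x^*)=(x_0+S)\cap(x^*\circ\exp\tilde S^\perp).$$
In a generalized mass-action system with a vertex-balanced steady state $x^*$, this is the set of vertex-balanced steady states in the class $x_0+S$. We call $(S,\tilde S)$ a **Birch pair** if every $Z(x_0,x^*)$ is a single point. Question 2 of [CMPY] asks which pairs are Birch pairs.

### Previous results

- The pair $(S,S)$ is a Birch pair (Birch [Bir]; Horn and Jackson [HJ]).
- Müller and Regensburger [MR12] proved that every $Z(x_0,x^*)$ has at most one point if and only if $\sigma(S)\cap\sigma(\tilde S^\perp)=\{0\}$. They obtained a Birch pair when $\sigma(S)=\sigma(\tilde S)$ and $S^\perp$ contains a positive vector.
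- The main theorem of [CMPY] gives a Birch pair when $\dim S=\dim\tilde S$ and $\sigma(S)\subseteq\overline{\sigma(\tilde S)}$.
- The strongest published statement is Theorem 14 of Müller, Hofbauer and Regensburger [MHR], recalled in Section 6. It asserts that Birch pairs are characterized by two sign conditions and a nondegeneracy condition on $\tilde S$ itself. That paper deduces sufficient sign conditions, identifies the condition of [CMPY] with robustness under perturbation of $\tilde S$, and concludes that no characterization by sign vectors exists. Its criterion is cited as the solution of the problem in [DM].

Related work concerns square systems with a fixed right-hand side. It treats unique nondegenerate solutions [DM] and degree conditions for existence [BDG, Bih].

### New results

Our condition is the following.

> **(B)** There are no $u\in\tilde S\setminus\{0\}$ and $\ell\in S^\perp$ with $u^+=\ell^+$ and $u^-\subseteq\ell^-$.

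A space is **acyclic** if it has the integral homology of a point. In particular, an acyclic space is nonempty and connected.

**Theorem 1.** *Let $S,\tilde S\subseteq\mathbb R^n$ be subspaces of arbitrary dimensions. The following are equivalent.*

*(a) Condition (B) holds.*

*(b) For all $x_0,x^*>0$, the manifolds $x_0+S$ and $x^*\circ\exp\tilde S^\perp$ meet transversally, and $Z(x_0,x^*)$ is acyclic.*

*(c) For all $x_0>0$ and all increasing diffeomorphisms $g_1,\dots,g_n:\mathbb R\to(0,\infty)$, the manifolds $x_0+S$ and $g(\tilde S^\perp)$ meet transversally in an acyclic set. Here $g(t)=(g_1(t_1),\dots,g_n(t_n))$.*

The intersections are then manifolds of dimension $k=\dim S-\dim\tilde S$. For $k\le2$ they are diffeomorphic to $\mathbb R^k$, by the classification of curves and surfaces.

**Theorem 2.** *$(S,\tilde S)$ is a Birch pair if and only if $\dim S=\dim\tilde S$ and (B) holds.*

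So being a Birch pair depends only on the oriented matroids of $S$ and $\tilde S$, contrary to the conclusion of [MHR]. Section 6 gives an elementary counterexample to [MHR, Theorem 14], which can be checked independently of the rest of this paper.

Replacing the equality in (B) by an inclusion gives a stronger condition.

> **(C)** There are no $u\in\tilde S\setminus\{0\}$ and $\ell\in S^\perp$ with $u^+\subseteq\ell^+$ and $u^-\subseteq\ell^-$.

**Theorem 3.**

1. *If $\dim S=\dim\tilde S$, then (C) is equivalent to $\sigma(S)\subseteq\overline{\sigma(\tilde S)}$.*
2. *In all dimensions, (C) holds if and only if (B) holds for $(S,\tilde S')$ for every $\tilde S'$ near $\tilde S$ in the Grassmannian.*
3. *In all dimensions, (C) implies that every $Z(x_0,x^*)$ is contractible.*

The theorem of [CMPY] is therefore a special case of Theorem 2. The following example shows that the improvement is strict.

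**Example.** Let $S^\perp=\{(a,b,a,b)\}$ and $\tilde S=\{u\in\mathbb R^4:u_3=u_4=-u_1-u_2\}$. For $\ell\in S^\perp$, the set $\ell^+$ is $\emptyset$, $\{1,3\}$, $\{2,4\}$ or $\{1,2,3,4\}$. None of these is $u^+$ for a nonzero $u\in\tilde S$, so (B) holds. Condition (C) fails for $u=(1,-1,0,0)$ and $\ell=(1,-1,1,-1)$.

Section 7 answers Question 1 of [CMPY] on reaction networks and shows that recognizing Birch pairs is coNP-complete.

The proof of Theorem 1 studies preimages of half-spaces. This idea is inspired by Balreira's theorem [Bal] that a local diffeomorphism of $\mathbb R^n$ is bijective exactly when the preimages of all affine hyperplanes are acyclic. We do not use that theorem.

## 2. Preliminaries

Put $L=S^\perp$, $\tilde L=\tilde S^\perp$ and $d=\dim L$. Let $W$ and $Q$ be matrices whose rows are bases of $L$ and $\tilde S$ respectively. Then $\ker W=S$ and $\ker Q=\tilde L$. Manifolds are smooth, second countable and without boundary.

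We use Gordan's theorem in the following form. For a subspace $X$ and a sign vector $\tau$, exactly one of these holds:

- some $x\in X$ has $\tau\le\sigma(x)$;
- some nonzero $y\in X^\perp$ has $\sigma(y)\le\tau$.

The next lemma is a standard form of the Vietoris mapping theorem. The map in it need not be proper.

**Lemma 4.** *Let $p:M\to N$ be a submersion of oriented manifolds such that $p^{-1}(y)$ is acyclic for every $y\in N$. Then $H_j(M)\cong H_j(N)$ for all $j$.*

*Proof.* Put $m=\dim M-\dim N$. We use the direct image with proper supports [KS, Chapter II]. The stalk of $R^qp_!\mathbb Z$ at $y$ is $H^q_c(p^{-1}(y))$. By Poincaré duality this is $H_{m-q}(p^{-1}(y))$, which is $\mathbb Z$ for $q=m$ and zero otherwise.

The orientations of the fibres select a generator of each nonzero stalk. In a submersion chart $\mathbb R^m\times V\to V$, these generators all come from one generator of $H^m_c(\mathbb R^m)$. They therefore form a continuous section, and $R^mp_!\mathbb Z$ is the constant sheaf $\mathbb Z$.

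The Leray spectral sequence with compact supports now gives $H_c^{i+m}(M)\cong H_c^i(N)$. Poincaré duality on $M$ and $N$ finishes the proof. ∎

**Lemma 5.** *Assume (B), and let $\ell\in L\setminus\{0\}$. There is $v\in\tilde L$ with $\ell_iv_i\ge0$ for all $i$, such that:*

- *if $\ell^+\ne\emptyset$, then $v_i>0$ for some $i\in\ell^+$;*
- *if $\ell^+=\emptyset$, then $v_i<0$ for all $i\in\ell^-$.*

*Proof.* Suppose first that $\ell^+=\emptyset$. If there is no such $v$, Gordan's theorem gives a nonzero $u\in\tilde S$ with $\sigma(u)\le\sigma(\ell)$. Then $u^+=\emptyset=\ell^+$ and $u^-\subseteq\ell^-$, contradicting (B).

Suppose now that $\ell^+\neq\emptyset$. The polyhedral cone $K=\{v:\ell_iv_i\ge0\text{ for all }i\}$ has dual cone $K^*=\{w:\sigma(w)\le\sigma(\ell)\}$. Let $e$ be the indicator vector of $\ell^+$. If there is no such $v$, then $\langle e,\cdot\rangle$ vanishes on $\tilde L\cap K$. By Farkas' lemma,
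$$-e\in(\tilde L\cap K)^*=\tilde S+K^*.$$
Thus $u=e+w\in\tilde S$ for some $w\in K^*$. This vector has $u^+=\ell^+\ne\emptyset$ and $u^-\subseteq\ell^-$, contradicting (B). ∎

## 3. Sufficiency of (B)

We prove (a)⇒(c). The implication (c)⇒(b) is the special case $g_i(r)=x_i^*e^r$.

Assume (B), and fix $x_0$ and $g$. If $d=0$, the intersection is $g(\tilde L)$ and there is nothing to prove. Let $d\ge1$, let $\pi_L$ be the orthogonal projection onto $L$, and define
$$f:\tilde L\to L,\qquad f(t)=\pi_L\big(g(t)-x_0\big).$$
Then $g$ maps $Y=f^{-1}(0)$ homeomorphically onto $(x_0+S)\cap g(\tilde L)$.

**Step 1: transversality.** The tangent space of $g(\tilde L)$ at $g(t)$ is $g'(t)\circ\tilde L$, where $g'(t)=(g_i'(t_i))_i>0$. Suppose $\ell\in L$ is orthogonal to it. Then $u=g'(t)\circ\ell$ lies in $\tilde S$ and has the same sign vector as $\ell$. By (B), $\ell=0$. This proves transversality, and also that $f$ is a submersion.

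**Step 2: preimages of half-spaces.** We show that for each $\ell\in L\setminus\{0\}$ the open set
$$U_\ell=\{t\in\tilde L:\langle\ell,f(t)\rangle>0\}$$
is acyclic. Take $v$ from Lemma 5. For $t\in\tilde L$, consider
$$\phi_t(r)=\langle\ell,f(t+rv)\rangle=\sum_i\ell_i\,g_i(t_i+rv_i)-\langle\ell,x_0\rangle .$$
Every summand is nondecreasing in $r$. If $\ell^+\ne\emptyset$, one summand tends to $+\infty$ as $r\to\infty$. If $\ell^+=\emptyset$, all summands tend to $0$, and $\phi_t(r)\to-\langle\ell,x_0\rangle>0$.

Hence the open sets $U_\ell-rv$, for $r\ge0$, increase with $r$ and cover $\tilde L$. In particular $U_\ell\ne\emptyset$.

Let $K\subseteq U_\ell$ be compact. Its convex hull is compact, so $\operatorname{conv}K+rv\subseteq U_\ell$ for some $r\ge 0$. Inside $U_\ell$ we can slide $K$ to $K+rv$ and then contract it linearly. So the inclusion of every compact subset into $U_\ell$ is null-homotopic, and $U_\ell$ is acyclic.

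**Step 3: the complement of $Y$.** Let $\Sigma\cong\mathbb S^{d-1}$ be the unit sphere of $L$, and put
$$M=\{(t,\ell)\in\tilde L\times\Sigma:\langle\ell,f(t)\rangle>0\}.$$
This set is open in $\tilde L\times\Sigma$, so both projections restrict to submersions on it.

The fibres of $M\to\Sigma$ are the acyclic sets $U_\ell$. The other projection has image $\tilde L\setminus Y$, and its fibres there are open hemispheres. Two applications of Lemma 4 give
$$H_*(\tilde L\setminus Y)\cong H_*(M)\cong H_*(\mathbb S^{d-1}).$$

**Step 4: the homology of $Y$.** By Step 1, $Y$ is a closed submanifold of $\tilde L$, possibly empty, of codimension $d$ and with trivial normal bundle. The Thom isomorphism and the contractibility of $\tilde L$ give
$$H_j(Y)\cong H_{j+d}(\tilde L,\tilde L\setminus Y)\cong\tilde H_{j+d-1}(\tilde L\setminus Y)\cong\tilde H_{j+d-1}(\mathbb S^{d-1}).$$
This group is $\mathbb Z$ for $j=0$ and zero otherwise. So $Y$ is nonempty and acyclic. ∎

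## 4. Necessity of (B), and proof of Theorem 2

The set $\Omega=W(\mathbb R^n_{>0})$ is open and convex in $\mathbb R^d$. Define
$$\Psi:\mathbb R^n_{>0}\to\Omega\times\mathbb R^{\dim\tilde S},\qquad\Psi(x)=(Wx,\;Q\log x).$$
Every point of the target has the form $(Wx_0,Q\log x^*)$, and the fibre over this point is $Z(x_0,x^*)$.

At $x\in Z(x_0,x^*)$, the rows of $d\Psi_x$ consist of a basis of $L$ and a basis of $\tilde S/x$. These are the normal spaces of the two manifolds. So (b) says exactly that $\Psi$ is a submersion with acyclic fibres.

### Proof of (b)⇒(a)

Assume (b), and suppose that $u$ and $\ell$ violate (B). Put $P=u^+=\ell^+$ and $N=u^-\subseteq\ell^-$.

Call $\alpha\in\mathbb R$ *admissible* if $\langle\ell,x\rangle>\alpha$ for some $x>0$. For admissible $\alpha$ and any $\beta\in\mathbb R$, consider
$$\{x>0:\ \langle\ell,x\rangle>\alpha,\ \ \langle u,\log x\rangle<\beta\}.$$
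Since $\ell\in L$ and $0\ne u\in\tilde S$, this set is the preimage under $\Psi$ of a product of two nonempty open convex sets. By Lemma 4 it is acyclic.

Replace $x_i$ by $|\ell_i|x_i$ whenever $\ell_i\neq0$. This changes $\langle u,\log x\rangle$ only by a constant. Therefore
$$V=\Big\{x>0:\ \sum_{i\in P}x_i-\sum_{i\in\ell^-}x_i>\alpha,\quad\sum_{i\in P}u_i\log x_i-\sum_{i\in N}|u_i|\log x_i<\beta\Big\}$$
is acyclic for every admissible $\alpha$ and every $\beta$. We derive a contradiction by choosing $\alpha$ and $\beta$.

**Case 1: $P=\emptyset$.** Then $N\ne\emptyset$. Take $\alpha=-1$, which is admissible, and $\beta=0$. The first inequality forces $x_i<1$ for $i\in N$, and then the second fails. So $V$ is empty, a contradiction.

**Reduction when $P\ne\emptyset$.** Now every $\alpha$ is admissible. Put
$$p=\sum_{i\in P}u_i>0,\qquad q=\sum_{i\in N}|u_i|\ge0.$$
Project $V$ to the coordinates in $P$, and call the image $V'$. The fibres over $V'$ are convex, because $\log$ is concave. By Lemma 4, $V'$ is acyclic.

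By scaling, there is a finite constant $\gamma$ such that, for all $r>0$,
$$\sup\Big\{\sum_{i\in N}|u_i|\log x_i:\ x>0,\ \sum_{i\in\ell^-}x_i<r\Big\}=q\log r+\gamma .$$
Here empty sums are zero, and finiteness uses $N\subseteq\ell^-$. Writing $|y|=\sum_{i\in P}y_i$, we obtain
$$V'=\{y\in\mathbb R^P_{>0}:\ |y|>\alpha,\ h(y)<\beta'\},\qquad h(y)=\sum_{i\in P}u_i\log y_i-q\log(|y|-\alpha).$$
The number $\beta'=\beta+\gamma$ can be chosen freely.

**Case 2: $P\neq\emptyset$ and $p<q$.** Take $\alpha=-1$. Then
$$h(y)=\sum_{i\in P}u_i\log\frac{y_i}{|y|+1}-(q-p)\log(|y|+1).$$
Each term is negative. A lower bound on $h$ therefore bounds $|y|$ from above and keeps each $y_i$ away from zero.

Let $\beta'$ be a value of $h$. Then $V'$ is the complement of a nonempty compact set in $\mathbb R^P_{>0}\cong\mathbb R^{|P|}$. A sphere surrounding this set represents a nonzero class in $\tilde H_{|P|-1}(V')$, a contradiction.

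**Case 3: $P\ne\emptyset$ and $p\ge q$.** Take $\alpha=1$. Write $y=r\omega$, with $r>1$ and $\omega$ in the open simplex $\Delta=\{\omega\in\mathbb R^P_{>0}:|\omega|=1\}$. Then $h(y)=h_0(\omega)+\psi(r)$, where
$$h_0(\omega)=\sum_{i\in P}u_i\log\omega_i,\qquad\psi(r)=p\log r-q\log(r-1)>0 .$$
Let $\omega^*$ maximize $h_0$ on $\Delta$, and take $\beta'=h_0(\omega^*)$. Then $r\omega\mapsto\omega$ maps $V'$ into $\Delta\setminus\{\omega^*\}$.

If $|P|=1$, this shows that $V'$ is empty, a contradiction.

If $|P|\ge2$, then $h_0$ tends to $-\infty$ at the boundary of $\Delta$. So there is a topological sphere $\Gamma\subset\Delta$ surrounding $\omega^*$ on which $h_0<\beta'-\psi(2)$. The sphere $\{2\omega:\omega\in\Gamma\}$ lies in $V'$ and maps to a generator of $\tilde H_{|P|-2}(\Delta\setminus\{\omega^*\})\cong\mathbb Z$. Thus $V'$ is not acyclic, a contradiction.

This completes the proof of Theorem 1. ∎

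### Proof of Theorem 2

If the dimensions agree and (B) holds, each $Z(x_0,x^*)$ is an acyclic manifold of dimension zero, hence a point.

Conversely, let $(S,\tilde S)$ be a Birch pair. Then $\Psi$ is a smooth bijection from $\mathbb R^n_{>0}$ onto an open subset of $\mathbb R^{n-k}$. Invariance of domain gives $k\le0$, and Sard's theorem gives $k\ge0$. So the dimensions agree.

Suppose $d\Psi_x$ is singular. Then there is a nonzero $s\in S$ with $z=s/x\in\tilde L$. As in [MR12], choose $y>0$ with $y_i(e^{z_i}-1)=s_i$ for all $i$; this is possible because $\sigma(z)=\sigma(s)$. Then $y$ and $y\circ e^z=y+s$ are distinct points of $Z(y,y)$, a contradiction.

So $\Psi$ is a submersion whose fibres are points. Thus (b) holds, and Theorem 1 gives (B). ∎

## 5. Proof of Theorem 3

Let $\mathcal G$ be the closure of $\{x\circ S:x>0\}$ in the Grassmannian. It is compact, so the union of its members is the closure of $\bigcup_{x>0}x\circ S$. The same applies to their orthogonal complements, since $(x\circ S)^\perp=L/x$. Hence
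$$\bigcup_{E\in\mathcal G}E=\{v:\sigma(v)\in\overline{\sigma(S)}\},\qquad\bigcup_{E\in\mathcal G}E^\perp=\{v:\sigma(v)\in\overline{\sigma(L)}\}.$$

**Part 1.** Condition (C) says that $E^\perp\cap\tilde S=0$ for all $E\in\mathcal G$. Equivalently,
$$E+\tilde L=\mathbb R^n\quad\text{for all }E\in\mathcal G.\tag{1}$$
By Gordan's theorem, $\sigma(S)\subseteq\overline{\sigma(\tilde S)}$ says that $E\cap\tilde L=0$ for all $E\in\mathcal G$. When $\dim S=\dim\tilde S$, these two statements are equivalent.

**Part 2.** Condition (C) says that $\tilde S$ meets a fixed closed cone only at $0$. This is an open condition on $\tilde S$, and it implies (B).

Conversely, suppose $u$ and $\ell$ violate (C). For $\varepsilon>0$, the vector $u+\varepsilon\ell$ has the sign vector of $\ell$. For small $\varepsilon$ it lies in a subspace $\tilde S'$ as close to $\tilde S$ as we wish, and $(S,\tilde S')$ violates (B).

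**Part 3.** We use the classical path-lifting argument of Hadamard and Ehresmann. The set $\Lambda=\{t\in\mathbb R^n:e^t\in x_0+S\}$ is a closed submanifold of $\mathbb R^n$, diffeomorphic to a convex set. Its tangent space at $t$ is $E_t=e^{-t}\circ S\in\mathcal G$.

Let $\pi_E$ be the orthogonal projection onto $E$. By (1), the restriction $Q|_E$ is surjective for each $E\in\mathcal G$. It has the right inverse
$$R(E)=\pi_EQ^T(Q\pi_EQ^T)^{-1}.$$
This depends smoothly on $E$, so it is bounded on the compact set $\mathcal G$.

For $a\in\Lambda$, solve
$$\dot t=R(E_t)\,Q(\log x^*-a),\qquad t(0)=a.$$
The vector field is bounded and tangent to the closed submanifold $\Lambda$. So the solution exists on $[0,1]$ and depends continuously on $a$. It satisfies $Qt(1)=Q\log x^*$, and it is constant if $Qa=Q\log x^*$.

This is a deformation retraction of the contractible space $\Lambda$ onto $\log Z(x_0,x^*)$. ∎

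## 6. The criterion of Müller, Hofbauer and Regensburger

Call an index set *conserving* if it contains the support of a nonzero nonnegative vector of $S^\perp$. Call it *dependent* if it equals the support of a nonnegative vector of $S$.

In this language, [MHR, Theorem 14] asserts that subspaces of equal dimension form a Birch pair if and only if the following hold.

- **(i)** $\sigma(S)\cap\sigma(\tilde S^\perp)=\{0\}$.
- **(ii)** Every nonzero $z\ge0$ in $\tilde S^\perp$ has conserving support.
- **(iii)** For every $z\in\tilde S^\perp$ with $z^+\ne\emptyset$, either $z$ has conserving support, or some level set $\{i:z_i=\lambda\}$ with $\lambda>0$ is not dependent.

**Proposition 6.** *There are three-dimensional subspaces $S,\tilde S\subset\mathbb R^5$ that satisfy (i)–(iii) and for which some $Z(x_0,x^*)$ is empty.*

*Proof.* Let
$$S=\{s:\ s_2=s_1+s_3,\ \ s_4=s_5\},\qquad\tilde S^\perp=\{z=(2a+b,\ 2a-b,\ a,\ -a,\ 0):a,b\in\mathbb R\}.$$

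For (i), suppose $\sigma(s)=\sigma(z)$. Then $s_5=0$, so $s_4=0$, so $a=0$, so $s_3=0$. Now $s_1=s_2$ and $z_1=-z_2$, which forces $z=0$.

Condition (ii) holds vacuously, since $z\ge0$ forces $a=0$ and then $b=0$.

For (iii), let $z\ne0$. We exhibit a positive level set that is not dependent.

- If $a<0$, take the level set containing $4$. It does not contain $5$.
- If $a=0$, the only positive level set is $\{1\}$ or $\{2\}$.
- If $a>0$ and $b\ne a$, take the level set containing $3$. It does not contain $2$.
- If $a>0$ and $b=a$, then $z=(3a,a,a,-a,0)$. Take $\{1\}$.

Finally let $x^*=(1,1,1,1,1)$ and $x_0=(1,1,1,1,2)$. Points of $x_0+S$ satisfy $x_5-x_4=1$. Points of $\exp\tilde S^\perp$ satisfy $x_5=1$ and $x_4>0$. So $Z(x_0,x^*)=\emptyset$. ∎

In this example (B) fails for $u=(0,0,0,0,1)$ and $\ell=(0,0,0,-1,1)$.

The faulty step is [MHR, Lemma 11], which deduces properness of an exponential map from its behaviour along rays. Here that map is
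$$F_c(a,b)=\big(c_1e^{2a+b}-c_2e^{2a-b}+c_3e^a,\ \ c_5-c_4e^{-a}\big),\qquad c>0,$$
with target $\mathbb R^2$. Its norm tends to infinity along every ray from the origin. Yet it converges as $a\to\infty$ along the curve on which its first component vanishes.

The criterion is repaired by using the whole set $z^+$ in place of its level sets.

- **(iii′)** For every $z\in\tilde S^\perp$ with $z^+\ne\emptyset$, either $z$ has conserving support or $z^+$ is not dependent.

Sign conditions that imply (iii) are already considered in [MHR] as sufficient conditions. The new point in the next statement is necessity.

**Proposition 7.** *Subspaces of equal dimension form a Birch pair if and only if (i), (ii) and (iii′) hold.*

*Proof.* Replace $z$ by $-z$ in (ii), and note that the empty set is dependent. Then (ii) and (iii′) together say:

$(\ast)$ every nonzero $z\in\tilde L$ for which $z^+$ is dependent has conserving support.

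*Necessity.* Let $(S,\tilde S)$ be a Birch pair. Condition (i) holds by [MR12]. Suppose $z$ violates $(\ast)$, and choose $s\in S$ with $s\geq0$ and support $z^+$. Gordan's theorem gives $s'\in S$ that is positive on the support of $z$. Let $e$ be the indicator vector of $\{i:z_i=0\}$. For small $\varepsilon>0$ we have $e+\varepsilon s'>0$, so $We\in\Omega$.

Put $g_i(r)=s_i\exp(r/z_i)$ for $i\in z^+$, and $g_i=\exp$ otherwise. By Theorem 2 and Theorem 1(c), the map $t\mapsto Wg(t)$ is a continuous bijection $\tilde L\to\Omega$. By invariance of domain it is a homeomorphism. But $Ws=0$, so $Wg(rz)\to We\in\Omega$ as $r\to\infty$, while $rz$ diverges. This is a contradiction.

*Sufficiency.* By (i), the map $F(t)=W(x^*\circ\exp t)$ is a local diffeomorphism $\tilde L\to\Omega$. Since $\Omega$ is convex, Hadamard's global inversion theorem shows that $F$ is bijective if it is proper.

Suppose it is not proper. Then there is an unbounded sequence $t^m\in\tilde L$ such that $x^m=x^*\circ\exp t^m$ satisfies $Wx^m\to Wx_0$ for some $x_0>0$. Pass to a subsequence with $\|t^m\|\to\infty$ along which every coordinate of $t^m$ converges in $[-\infty,\infty]$. Let $I^\pm$ be the sets of coordinates with limit $\pm\infty$.

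If a linear map is bounded on a sequence, the sequence stays within bounded distance of the kernel. We use this twice.

- Applied to $t\mapsto(t_i)_{i\notin I^+\cup I^-}$ on $\tilde L$, it gives a nonzero $z\in\tilde L$ with $z^\pm=I^\pm$.
- Applied to $x\mapsto(Wx,(x_i)_{i\notin I^+})$, it gives $s\in S$ with $s\ge0$ and support $I^+$.

By $(\ast)$, some nonzero $\ell\ge0$ in $L$ is supported in $I^+\cup I^-$. Since $\ell\perp s$, it is supported in $I^-$. Then $\langle\ell,x_0\rangle=\lim\langle\ell,x^m\rangle=0$, which contradicts $x_0>0$. ∎

## 7. Consequences

### Reaction networks

We use the terminology of [CMPY]. Consider a generalized reaction network with stoichiometric subspace $S$, kinetic-order subspace $\tilde S$, and deficiencies $\delta,\tilde\delta$. Then $\tilde\delta-\delta=\dim S-\dim\tilde S$. Let $Z_\kappa$ be the set of vertex-balanced steady states for rate constants $\kappa$. A *class* is a set $x_0+S$ with $x_0>0$.

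The following facts are known [MR12, MR14]; see [CMPY, Section 3].

- If $Z_\kappa\ne\emptyset$, the network is weakly reversible, and $Z_\kappa=x^*\circ\exp\tilde S^\perp$ for any $x^*\in Z_\kappa$.
- A weakly reversible network has $Z_\kappa\ne\emptyset$ for all $\kappa$ if and only if $\tilde\delta=0$.

**Corollary 8.** *Let the network be weakly reversible.*

1. *If (B) holds and $Z_\kappa\neq\emptyset$, then $Z_\kappa$ meets every class in an acyclic manifold of dimension $\tilde\delta-\delta$.*
2. *Every nonempty $Z_\kappa$ meets every class exactly once if and only if $\delta=\tilde\delta$ and (B) holds.*
3. *For every $\kappa$, every class contains exactly one vertex-balanced steady state if and only if $\delta=\tilde\delta=0$ and (B) holds.*

*Proof.* Every $x^*>0$ lies in some $Z_\kappa$. Indeed, weak reversibility provides a positive circulation $(\varphi_{ij})$ on the edges, and we may take $\kappa_{ij}=\varphi_{ij}/(x^*)^{\tilde y_i}$, where $\tilde y_i$ is the kinetic-order complex of vertex $i$. Now apply Theorems 1 and 2 and the two facts above. ∎

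### Complexity

**Corollary 9.** *Given rational bases of $S$ and $\tilde S$, deciding whether $(S,\tilde S)$ is a Birch pair is coNP-complete.*

*Proof.* Dimensions are computable in polynomial time. A failure of (B) is certified by two sign vectors, which can be checked by linear programming. So the problem is in coNP.

For hardness, recall that a P-matrix is a square matrix whose principal minors are all positive. Recognizing P-matrices is coNP-complete [Cox]. Also, $A$ is a P-matrix exactly when every $v\ne0$ has $v_i(Av)_i>0$ for some $i$ [FP]. We use a perturbation argument; compare [MVV, Lemma 7.7].

Given an integer $m\times m$ matrix $A_0$, choose a rational $\varepsilon>0$ of polynomial size such that the principal minors of $A=A_0-\varepsilon I$ differ from those of $A_0$ by less than $1$. Put
$$S^\perp=\{(v,v):v\in\mathbb R^m\},\qquad\tilde S=\{(v,-Av):v\in\mathbb R^m\}.$$
Both $S$ and $\tilde S$ have dimension $m$. If $A_0$ is a P-matrix, so is $A$. Then (C) holds, and hence (B).

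Conversely, assume (B). For a positive diagonal matrix $D$, a nonzero kernel vector $v$ of $A+D$ would give the forbidden pair $u=(v,Dv)$, $\ell=(v,v)$. Hence the polynomial
$$\det(A+D)=\sum_{J}\det A_{JJ}\prod_{i\notin J}D_{ii}$$
has no zero with all $D_{ii}>0$. It is positive for large $D$, so it is positive throughout. Each of its monomials can be made dominant, so all principal minors of $A$ are nonnegative. The same expansion then shows that all principal minors of $A_0=A+\varepsilon I$ are positive. ∎

### What remains open

Theorem 1 gives a sufficient condition for nonemptiness of all $Z(x_0,x^*)$, but it does not characterize nonemptiness alone. We also do not know whether (B) implies contractibility when $k\ge3$.
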